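\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Capillary $L_p$ Minkowski Flows and Sharp Solvability]{Capillary $L_p$ Minkowski Flows: Convergence and the Sharp Range of Solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For acute contact angles, we prove that the normalized capillary $L_p$ Minkowski flow with even data converges smoothly, without passing to a subsequence, for every $p>-n-1$. Evenness is not needed if $p\geq n+1$, nor, after recentering the flow, if $-n-1<p\leq 1-n$. These ranges are sharp: the capillary $L_p$ Minkowski problem is solvable for all smooth positive data exactly when $p\in(-n-1,1-n]\cup[n+1,\infty)$, and for all even such data exactly when $p>-n-1$. For obtuse angles, $n\geq2$ and $p\geq1$, we find even data for which there is no solution. This includes the capillary Minkowski problem.
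\end{abstract}

\keywords{Capillary $L_p$ Minkowski problem, capillary Gauss curvature flows, nonexistence}
\subjclass[2020]{53C21, 35J66, 35K55, 52A20}
\maketitle

\section{Introduction}

The Minkowski problem prescribes the surface area measure of a convex body, and Lutwak's $L_p$ Minkowski problem \cite{L93} prescribes this measure weighted by a power of the support function; see \cite{CW06,Sch14}. This paper concerns their counterparts for hypersurfaces resting on a hyperplane.

Let $\Sigma$ be a smooth, compact, strictly convex hypersurface in $\{x_{n+1}\geq0\}\subset\bbR^{n+1}$ whose boundary lies in $\{x_{n+1}=0\}$. It is \emph{capillary}, with contact angle $\theta\in(0,\pi)$, if its outer normal satisfies $\nu_{n+1}=\cos\theta$ on $\partial\Sigma$. Let $\widehat\Sigma$ be the convex body enclosed by $\Sigma$ and the hyperplane. The Gauss map is a diffeomorphism of $\Sigma$ onto
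\[
\bbS_\theta=\{u=(u',u_{n+1})\in\bbS^n: u_{n+1}\geq\cos\theta\},
\]
a translate of the capillary cap $\mathcal C_\theta$. We regard the support function $h$ and the Gauss curvature $\cK$ as functions on $\bbS_\theta$, and write $\mu$ for the outer conormal of $\partial\bbS_\theta$. Integrals without a domain or measure are taken over $\bbS_\theta$.

Given a smooth $f>0$ on $\bbS_\theta$, the \emph{regular capillary $L_p$ Minkowski problem} asks for a smooth $h>0$ with $\nabla^2h+hI>0$, and a constant $\gamma>0$, such that
\begin{equation}\label{MP}
\left\{\begin{aligned}
\det(\nabla^2h+hI)&=\gamma fh^{p-1}&&\text{in }\bbS_\theta,\\
\nabla_\mu h&=\cot\theta\,h&&\text{on }\partial\bbS_\theta.
\end{aligned}\right.
\end{equation}
Unless $p=n+1$, a dilation makes $\gamma=1$. A function is \emph{even} if it is invariant under $u'\mapsto-u'$.

Let $\theta<\frac\pi2$. Mei, Wang and Weng solved \eqref{MP} for $p=1$ under the necessary condition $\int fu'=0$ \cite{MWW25}. They also solved it for $p\geq n+1$, and for $1<p<n+1$ with even $f$ \cite{MWW25a}. Hu and Ivaki \cite{HI25} treated even $f$ for $-n-1<p<1$. For $-n-1<p<-n$, the free boundary theory of Collins and Firester \cite{CF25} gives, without symmetry, generalized solutions whose first derivatives are H\"older continuous up to the boundary. The case $\theta>\frac\pi2$ has remained open even for $p=1$; see \cite{HHI25}, and \cite{MWZ26} for related flows.

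J.~Hu, Y.~Hu and Ivaki \cite{HHI25} approached \eqref{MP} through a volume-normalized anisotropic Gauss curvature flow. For even data and $p>-n-1$ they proved long-time existence and convergence along a subsequence. They removed evenness for $p>n+1$ with a second flow, and asked for a flow treatment of the non-even cases $p=1$ and $p=n+1$. Since then, Mei and Weng \cite{MW26} have handled $p=1$ by a logarithmic flow. Hu, Hu and Yang \cite{HHY26} have obtained subsequential convergence for an even $L_p$ dual flow. Non-even Orlicz flows were studied by Li and Liu \cite{LL26} and by Gao \cite{G26}, who proves exponential convergence under barrier and monotonicity conditions modelled on $p>n+1$.

We consider the flow of \cite{HHI25} with a horizontal drift $w(\tau)\in\bbR^n$:
\begin{equation}\label{flow}
\left\{\begin{aligned}
\partial_\tau h&=-F+h+w\cdot u'&&\text{in }\bbS_\theta\times(0,\infty),\\
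\nabla_\mu h&=\cot\theta\,h&&\text{on }\partial\bbS_\theta\times(0,\infty),\\
h(\cdot,0)&=h_0&&\text{in }\bbS_\theta.
\end{aligned}\right.
\end{equation}
Here $h_0$ is the support function of $\Sigma_0$, $V_0$ is the volume of $\widehat{\Sigma_0}$, and
\[
F=\al fh^p\cK,\qquad \al=\frac{(n+1)V_0}{\int fh^p}.
\]
We work in any one of the following cases.
\begin{itemize}
\item[(A)] $p>-n-1$, and $f$ and $\Sigma_0$ are invariant under a subgroup of $O(n)$, acting horizontally, which fixes no nonzero vector of $\bbR^n$. Even data are an example.
\item[(B)] $p\geq n+1$ and $h_0>0$.
\item[(C)] $-n-1<p\leq1-n$.
\item[(D)] $p=1$ and $\int fu'=0$.
\end{itemize}
In (A) and (B) we set $w=0$, so that \eqref{flow} is exactly the normalized flow of \cite{HHI25}. In (C) and (D) we put $q=\min\{p,1-n\}$ and call $h>0$ \emph{centered} if
\begin{equation}\label{center}
\int fh^{q-1}u'=0.
\end{equation}
Exactly one horizontal translate of $\Sigma_0$ is centered (Lemma \ref{lem-center}). We start from it and choose the drift that preserves \eqref{center}:
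\begin{equation}\label{drift}
w=\Big(\int fh^{q-2}\,u'\otimes u'\Big)^{-1}\int fh^{q-2}(F-h)\,u'.
\end{equation}
This drift vanishes when the data are even.

\begin{thm}\label{T1}
Let $\theta\in(0,\frac\pi2)$, let $f$ be smooth and positive, and let $\Sigma_0$ be a smooth, strictly convex capillary hypersurface. In each of the cases \textup{(A)--(D)}, the flow \eqref{flow} has a smooth, positive, strictly convex solution for all $\tau>0$. As $\tau\to\infty$, $h(\cdot,\tau)$ converges in $C^\infty(\bbS_\theta)$ to a solution $h_\infty$ of \eqref{MP} with $\gamma=(n+1)V_0/\int fh_\infty^p$.
\end{thm}

Case (A) upgrades \cite[Thm.~1.1]{HHI25} to convergence of the whole flow, under a weaker symmetry assumption and with no appeal to uniqueness of the limit. Cases (B) and (D) cover the two exponents asked about there. Case (C) gives smooth solutions of \eqref{MP} without symmetry. The next theorem shows that no further exponent can be added.

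\begin{thm}\label{T2}
Let $\theta\in(0,\frac\pi2)$ and $p\in\bbR$.
\begin{itemize}
\item[(i)] Problem \eqref{MP} has a solution for every smooth $f>0$ if and only if
\[
-n-1<p\leq1-n\quad\text{or}\quad p\geq n+1.
\]
\item[(ii)] It has a solution for every even smooth $f>0$ if and only if $p>-n-1$. For $p\leq-n-1$ it has none when $f=u_{n+1}^{-n-1-p}$.
\end{itemize}
\end{thm}

Part (ii) contrasts with the closed problem, which Guang, Li and Wang \cite{GLW22} solved for all smooth positive data when $p<-n-1$. The thresholds in (i) are familiar from the closed problem, where a weak solution may have the origin on its boundary for $1-n<p<n+1$; see \cite{CW06,BBC20}. For $p<1$ uniqueness is not available, so such an example does not rule out a positive solution. We exclude all positive solutions by an a priori estimate.

Finally, the restriction on the angle cannot simply be dropped.

\begin{thm}\label{T3}
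Let $n\geq2$, $\theta\in(\frac\pi2,\pi)$ and $p\geq1$. There is an even smooth $f>0$ for which no strictly convex capillary hypersurface solves \eqref{MP}. For $p=1$, $f$ can be chosen to satisfy both necessary conditions $\int fu'=0$ and $\int fu_{n+1}>0$.
\end{thm}

We do not treat $\theta=\frac\pi2$, or obtuse angles with $p<1$.

Several ingredients come from earlier work. The curvature estimates follow the scheme and test functions of \cite{HHI25}, the first of which goes back to Tso \cite{Tso85}; the additional point is the control of the drift. The normalization \eqref{center} is of the entropy-point type used in \cite{CW06,GN17,BIS19,CF25}, and the role of the exponent $1-n$ in keeping $h$ positive was seen by Chou and Wang \cite{CW06}. Identity \eqref{Poh} is a boundary version of their variational identity. Full convergence is obtained by Simon's method \cite{Sim83}.

Section \ref{S2} collects facts on capillary bodies, and Section \ref{S3} contains the monotonicity formula. The a priori estimates are proved in Section \ref{S4}, and Theorem \ref{T1} in Section \ref{S5}. Section \ref{S6} is devoted to Theorems \ref{T2} and \ref{T3}.

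\section{Preliminaries}\label{S2}

Put $b=\nabla^2h+hI$, with inverse $(b^{ij})$, so that $\cK=1/\det b$. The point of $\Sigma$ with normal $u$ is $X=\nabla h+hu$. We use the following facts from \cite[Sec.~2]{MWWX25}. A function with $b>0$ and $\nabla_\mu h=\cot\theta\,h$ is the support function of a strictly convex capillary hypersurface. The enclosed volume satisfies
\begin{equation}\label{vol}
V(h)=\frac1{n+1}\int h\det b,\qquad \frac{d}{ds}\Big|_{s=0}V(h+s\eta)=\int\eta\det b
\end{equation}
whenever $\eta$ obeys the same boundary condition. Translating $\Sigma$ by $-z\in\bbR^n$ replaces $h$ by $h^z:=h-z\cdot u'$ and does not change $b$. In particular $\int u'\det b=0$. At a boundary point, in an orthonormal frame with $e_n=\mu$, we have (see \cite[Sec.~4]{HHI25})
\begin{equation}\label{bdry}
b_{j\mu}=0,\qquad \nabla_\mu b_{jj}=\cot\theta\,(b_{\mu\mu}-b_{jj}),\qquad j<n.
\end{equation}

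From now on, except in Section \ref{S6-2}, let $\theta<\frac\pi2$ and $R=\tan\theta$. Then $\Sigma$ is the graph of a concave function $\phi$ over the flat side $\Omega\subset\bbR^n$, with $\phi=0$ on $\partial\Omega$ and $|D\phi|\leq R$. Put $H=\max\phi$. Let $z_0+\mathsf E$ be the John ellipsoid of $\Omega$, so that $\mathsf E\subset\Omega-z_0\subset n\mathsf E$. Denote its semi-axes by $a_1\leq\dots\leq a_n$ and their directions by $\omega_1,\dots,\omega_n$. With $\approx$ denoting comparability up to dimensional constants,
\begin{equation}\label{geom}
V\approx H|\Omega|,\qquad|\Omega|\approx a_1\cdots a_n,\qquad H\leq nRa_1.
\end{equation}
The last inequality follows from $\phi\leq R\operatorname{dist}(\cdot,\partial\Omega)$. Concavity gives $\phi(z_0)\geq H/(n+1)$. Since $\widehat\Sigma$ contains $(z_0,\phi(z_0))$ and $(z_0\pm a_i\omega_i,0)$, we obtain
\begin{equation}\label{john}
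h^{z_0}(u)\geq c(n,\theta)\Big(H+\sum_ia_i|u'\cdot\omega_i|\Big).
\end{equation}
On $\partial\bbS_\theta$, $h$ is the support function of $\Omega$ evaluated at $u'$. Hence $h^z>0$ forces $z\in\operatorname{int}\Omega$, and $\min h^z\to0$ as $z\to\partial\Omega$. Conversely, for $z\in\Omega$, concavity gives
\begin{equation}\label{pos}
h^z\geq\phi(z)\cos\theta\geq H\cos\theta\,\frac{\operatorname{dist}(z,\partial\Omega)}{\operatorname{diam}\Omega}.
\end{equation}

Define
\[
J_p(h)=\frac1p\log\int fh^p\quad(p\neq0),\qquad J_0(h)=\frac{\int f\log h}{\int f}.
\]
These functionals are increasing in $h$, and $J_p(\lambda h)=J_p(h)+\log\lambda$.

\begin{lemma}\label{lem-center}
Let $q\leq1-n$. There is a unique $z\in\operatorname{int}\Omega$ for which $h^z$ satisfies \eqref{center}, and it maximizes $J_q(h^z)$. If $a_n\leq\Lambda$ and $V\geq1/\Lambda$, then $h^z\geq c(n,q,\theta,f,\Lambda)>0$.
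\end{lemma}

\begin{proof}
Let $I(z)=\frac1q\int f(h^z)^q$, or $\int f\log h^z$ if $q=0$. This function is strictly concave on $\operatorname{int}\Omega$, and its critical points are those $z$ for which $h^z$ is centered. By \eqref{geom} and \eqref{john}, $h^{z_0}\geq c_0>0$, and $|\nabla h^z|\leq C$ for $z\in\Omega$. Put $m=\min h^z$. As $s^{q-1}(c_0-s)\geq\frac{c_0}2s^{q-1}-C$ for $s>0$,
\[
DI(z)\cdot(z_0-z)=\int f(h^z)^{q-1}(h^{z_0}-h^z)\geq c\int_0^1(m+Cr)^{q-1}r^{n-1}dr-C.
\]
Since $q-1\leq-n$, the right-hand side is positive once $m$ is below a constant $m_0(n,q,\theta,f,\Lambda)>0$. Thus, for $\lambda<1$ close to $1$, the maximum of $I$ on $z_0+\lambda(\Omega-z_0)$ is attained in the interior. At this critical point $m\geq m_0$.
\end{proof}

\section{Monotone Quantities}\label{S3}

In this section and the next, $h$ is a positive, strictly convex solution of \eqref{flow} on $[0,T)$ in one of the cases (A)--(D). It is $C^2$ in space up to $\tau=0$ and smooth for $\tau>0$. In case (A) it is invariant under the group. Write $J(\tau)=J_p(h(\cdot,\tau))$.

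\begin{lemma}\label{lem-mon}
The volume equals $V_0$ for all $\tau$, and \eqref{center} is preserved in cases \textup{(C)} and \textup{(D)}. Moreover,
\begin{equation}\label{mon}
J'(\tau)=-\frac1{(n+1)V_0}\int\frac{(h-F)^2}{h\cK}\leq0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{vol}, $V'=(n+1)(V-V_0)$, so $V\equiv V_0$ and $\int(h-F)/\cK=0$. Formula \eqref{drift} says that $\int fh^{q-2}h_\tau u'=0$, which preserves \eqref{center}. In (C) and (D) we therefore have $\int fh^{p-1}u'=0$, so the drift does not contribute to $J'$. Hence
\[
(n+1)V_0J'=\int\al fh^{p-1}(h-F)=\int\frac{F(h-F)}{h\cK}.
\]
Subtracting $\int(h-F)/\cK=0$ gives \eqref{mon}.
\end{proof}

\section{Regularity Estimates}\label{S4}

The positive constants $c,C$ in this section depend only on $n,p,\theta,f$ and $\Sigma_0$.

\subsection{Regularity Estimates I}
We first bound the support function.

\begin{lemma}\label{lem-C0}
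We have $c\leq h\leq C$, $|\nabla h|\leq C$ and $c\leq\al\leq C$.
\end{lemma}

\begin{proof}
We begin by showing that $a_n\leq C$. In case (B) this follows from $\int fh^p\leq C$ and $h\geq(y\cdot u')_+$ for every $y\in\Omega$.

In the other cases,
\[
J_p(h^{z_0})\leq J_p(h)\leq J(0).
\]
Indeed, $z_0=0$ in (A) because the John ellipsoid is unique; Lemma \ref{lem-center} applies in (C); and $J_1$ is translation invariant in (D). Choose $0<\eta<\frac1{n+1}$ with $p(\frac1{n+1}+\eta)>-1$. Apply the weighted arithmetic-geometric mean inequality to \eqref{john}, with weight $\frac1{n+1}-\eta$ on $H$, weights $\beta_i=\frac1{n+1}$ for $i<n$, and $\beta_n=\frac1{n+1}+\eta$. This gives
\[
h^{z_0}\geq cV_0^{\frac1{n+1}}\Big(\frac{a_n}H\Big)^{\eta}\prod_i|u'\cdot\omega_i|^{\beta_i}.
\]
Since $p\beta_i>-1$, the value of $J_p$ on the product is bounded below, uniformly in the frame $\{\omega_i\}$. Therefore $a_n\leq CH$, and \eqref{geom} yields $a_n^{n+1}\leq CV_0$.

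Since $0\in\Omega$, it follows in all cases from \eqref{geom} that $|X|\leq C$, $H\geq c$ and $a_1\geq c$. In particular $h+|\nabla h|\leq C$. The lower bound for $h$ follows from \eqref{john} in (A), and from Lemma \ref{lem-center} in (C) and (D).

It remains to consider (B). Some $y\in\Omega$ has $|y|\geq c$, so $\int fh^p\geq c$ and $\al\leq C$. Put $P=fh^{p-1}\cK$, so that $h_\tau=h(1-\al P)$. Both $h$ and $h_\tau$ satisfy the Robin condition for $\tau>0$, hence $\nabla_\mu P=0$. Also,
\[
\frac{P_\tau}P=\al b^{ij}(hP_{ij}+2h_iP_j)+(p-n-1)(1-\al P).
\]
The maximum principle gives $P\geq\min\{\min P(\cdot,0),1/\sup\al\}$. Thus $\det b\leq Ch^{p-1}\leq Ch^n$.

Let $d=\operatorname{dist}(0,\partial\Omega)$. At the point $X=(y,\phi(y))$ we have $h\leq|X|\leq C(d+|y|)$. Moreover, $\Omega$ contains the convex hull of $0$ and $B_{a_1}(z_0)$, so $|\Omega\cap B_r|\geq cr^n$ for $r\leq1$. Consequently,
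\[
C\geq\int h^{-n}\det b\geq c\int_\Omega\frac{dy}{(d+|y|)^n}\geq c\int_0^1\frac{r^n\,dr}{(d+r)^{n+1}}.
\]
Hence $d\geq c$, and \eqref{pos} gives $h\geq c$. The bounds for $\al$ follow.
\end{proof}

\subsection{Regularity Estimates II}
Let $\cL=Fb^{ij}\nabla^2_{ij}$. The drift does not appear in $\partial_\tau b=b-\nabla^2F-FI$, so
\begin{equation}\label{evol}
\partial_\tau\log\frac F\al=\frac{\cL F}F+F\tr b^{-1}+p\frac{h_\tau}h-n,\qquad \cL h=F(n-h\tr b^{-1}).
\end{equation}
Since $F=h+w\cdot u'-h_\tau$, for $\tau>0$ we have
\begin{equation}\label{Fmu}
\nabla_\mu F=\cot\theta\,F\quad\text{on }\partial\bbS_\theta.
\end{equation}
Lemma \ref{lem-C0} and \eqref{drift} give
\begin{equation}\label{wbound}
|w|\leq C\|h-F\|_{L^2},\qquad |w|+|h_\tau|+|\al'|\leq C(1+\max F).
\end{equation}

\begin{lemma}\label{lem-K}
We have $c\leq\cK\leq C$ and $|w|+|h_\tau|+|\al'|\leq C$.
\end{lemma}

\begin{proof}
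Choose a constant $\ep_0>0$ with $h\geq2\ep_0$, and let $Q=\log F-\log(h-\ep_0)$. By \eqref{Fmu}, $\nabla_\mu Q<0$, so each spatial maximum of $Q$ is interior. There $\cL F/F\leq\cL h/(h-\ep_0)$ and $\max F\leq CF$. By \eqref{evol}, \eqref{wbound} and $\tr b^{-1}\geq n\cK^{1/n}$,
\[
\partial_\tau Q\leq-\frac{\ep_0}{h-\ep_0}F\tr b^{-1}+C(1+F)\leq-cF^{1+\frac1n}+C(1+F).
\]
Therefore $F$ and $\cK$ are bounded above, and so are the quantities in \eqref{wbound}.

Since $\cK\leq C$ and $J$ is bounded, \eqref{mon} and \eqref{wbound} now imply
\begin{equation}\label{wL2}
\int_0^T|w|^2\,d\tau\leq-C\int_0^TJ'\,d\tau\leq C.
\end{equation}
Next let $Q=\log(F/\al)+N\log h$ with $N=n+|p|+2$. Here $\nabla_\mu Q>0$, so each spatial minimum is interior. At such a point $\cL F/F\geq-N\cL h/h\geq-NnF/h$. Hence
\[
\partial_\tau Q\geq(N+p)\frac{h_\tau}h-n-CF\geq2-CF-C|w|\geq1-CF-C|w|^2.
\]
Thus $\frac{d}{d\tau}\min Q\geq-C|w|^2$ for almost every $\tau$ at which $\min Q$ lies below a fixed constant. By \eqref{wL2}, $Q\geq-C$, and so $\cK\geq c$.
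\end{proof}

\begin{lemma}\label{lem-C2}
We have $cI\leq b\leq CI$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-K}, it suffices to bound $\Theta=\tr b$ from above, and we may assume $n\geq2$. Put $\rho=\frac12(h^2+|\nabla h|^2)$ and $\psi=\log(\al fh^p)$, so that $\log F=\psi-\log\det b$. Since $\nabla b$ is fully symmetric,
\[
\rho_i=b_{ij}h_j,\qquad b^{ij}\rho_{ij}=\nabla h\cdot\nabla\log\det b+\Theta-nh.
\]
The terms containing $\nabla\log\det b$ cancel in $(\partial_\tau-\cL)\rho$. As $w$ is bounded, we obtain
\[
(\partial_\tau-\cL)\rho\leq C-F\Theta.
\]
Next, $\Theta_\tau=\Theta-\Delta F-nF$, and concavity of $\log\det$ gives
\[
\Delta F\geq F\Delta\log F\geq F(\Delta\psi-b^{ij}\Delta b_{ij}).
\]
With $\Delta b_{ij}=\nabla^2_{ij}\Theta+nb_{ij}-\Theta\delta_{ij}$ and $|\Delta\psi|\leq C(1+\Theta)$, this yields $(\partial_\tau-\cL)\Theta\leq C(1+\Theta)$. Since $F\geq c$, we can fix $A$ so large that $Q=\Theta+A\rho$ satisfies
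\[
(\partial_\tau-\cL)Q\leq C-\Theta.
\]

At a boundary point, take a frame with $e_n=\mu$ in which $b$ is diagonal. By \eqref{Fmu}, $|\nabla_\mu\log\det b|\leq C$. Together with \eqref{bdry}, this gives
\[
\nabla_\mu b_{\mu\mu}\leq Cb_{\mu\mu}-\cot\theta\,b_{\mu\mu}^2\sum_{j<n}b^{jj}\leq Cb_{\mu\mu}-c\,b_{\mu\mu}^{2+\frac1{n-1}},
\]
where we used $\prod_{j<n}b^{jj}=\cK b_{\mu\mu}\geq cb_{\mu\mu}$. Also $\nabla_\mu\rho=\cot\theta\,hb_{\mu\mu}$. Hence
\[
\nabla_\mu Q\leq-\cot\theta\,\Theta+Cb_{\mu\mu}-c\,b_{\mu\mu}^{2+\frac1{n-1}}\leq C-\cot\theta\,\Theta.
\]
A large spatial maximum of $Q$ is therefore interior, and $\partial_\tau Q<0$ there. Thus $Q\leq C$.
\end{proof}

\section{Convergence}\label{S5}

Let $Z'=w$ and $k=h-Z\cdot u'$. Then \eqref{flow} becomes
\begin{equation}\label{keq}
k_\tau=k+Z\cdot u'-\frac{\al f\,(k+Z\cdot u')^p}{\det(\nabla^2k+kI)},\qquad\nabla_\mu k=\cot\theta\,k.
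\end{equation}
In (C) and (D), $Z$ is determined by the requirement that $k+Z\cdot u'$ be centered. By the implicit function theorem it depends smoothly on $k\in C^0$, and so does $\al$. Thus the nonlocal terms in \eqref{keq} have order zero. The usual linearization argument for oblique parabolic problems gives a unique short-time solution, of class $C^{2+\beta,1+\beta/2}$ up to $\tau=0$ and smooth afterwards. Uniqueness preserves the symmetry in (A).

On a time interval of length at most one, normalize $Z$ to vanish at the initial time. By Section \ref{S4}, $k$ is bounded in $C^2$, $k_\tau$ is bounded, and $\al$ and $Z$ are uniformly Lipschitz. Moreover, \eqref{keq} is uniformly parabolic and concave in $\nabla^2k$. For such equations with an oblique boundary condition, these bounds imply $C^{2+\beta,1+\beta/2}$ estimates up to the lateral boundary, for some $\beta\in(0,1)$; see \cite{D88} and \cite[Ch.~XIV]{Lie96}. Then $\al'$ and $Z'$ are H\"older continuous, and Schauder theory can be iterated. Consequently the solution exists for all time, and
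\begin{equation}\label{Ck}
\sup_{\tau\geq1}\|h(\cdot,\tau)\|_{C^m}<\infty\quad\text{for every }m.
\end{equation}

We use the following form of the \L ojasiewicz--Simon inequality.

\begin{thm}[{\cite[Thm.~2]{FM20}}]\label{LS}
Let $\mathcal X\subset\mathcal Y\subset\mathcal X^*$ be continuous embeddings of Banach spaces, such that the induced bilinear form on $\mathcal X$ is definite. Let $\cE$ be a $C^2$ function on an open set $U\subset\mathcal X$ with real analytic gradient map $\cM:U\to\mathcal Y$. Suppose that $\cM(x_\infty)=0$ and that $\cM'(x_\infty)$ is Fredholm of index zero. Then there are $c>0$ and $\vartheta_0\in[\frac12,1)$ such that
\[
\|\cM(x)\|_{\mathcal Y}\geq c\,|\cE(x)-\cE(x_\infty)|^{\vartheta_0}
\]
for all $x$ near $x_\infty$ in $\mathcal X$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\mathcal X=\{h\in C^{2,\beta}(\bbS_\theta):\nabla_\mu h=\cot\theta\,h\}$ and $\mathcal Y=C^{0,\beta}(\bbS_\theta)$, with the $L^2$ pairing. On $U=\{h>0,\ b>0\}$ define
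\[
\cE(h)=J_p(h)-\frac{\log V(h)}{n+1},\qquad\cM(h)=\frac{fh^{p-1}}{\int fh^p}-\frac{\det b}{(n+1)V(h)}.
\]
By \eqref{vol}, which extends to $C^2$ functions by approximation, $\cM$ is the gradient of $\cE$. It is analytic because $\mathcal Y$ is a Banach algebra. Its linearization is a compact perturbation of a second order elliptic operator with a Robin condition, and hence is Fredholm of index zero.

Along the flow, $(n+1)V_0\,\cM=(F-h)/(h\cK)$. By \eqref{mon}, \eqref{wbound} and Section \ref{S4},
\begin{equation}\label{grad}
-\frac{d\cE}{d\tau}\geq c\|\cM\|_{L^2}^2,\qquad\|h_\tau\|_{L^2}\leq C\|\cM\|_{L^2}.
\end{equation}
Since $\cE$ is bounded, \eqref{Ck} provides $\tau_i\to\infty$ such that $h(\cdot,\tau_i)$ converges smoothly to some $h_\infty\in U$ with $\cM(h_\infty)=0$. This is \eqref{MP} with the stated $\gamma$. The function $e(\tau)=\cE(h(\cdot,\tau))-\cE(h_\infty)$ decreases to zero. If it vanishes at a finite time, the flow is stationary afterwards. We may therefore assume $e>0$.

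Fix $\vartheta\in(\vartheta_0,1)$. By \eqref{Ck} and interpolation, $\|\cM\|_{\mathcal Y}\leq C\|\cM\|_{L^2}^{\vartheta_0/\vartheta}$ for $\tau\geq1$. For the same reason, closeness of $h(\cdot,\tau)$ to $h_\infty$ in $L^2$ implies closeness in every $C^m$. Theorem \ref{LS} thus gives $r>0$ such that $\|\cM\|_{L^2}\geq ce^\vartheta$ whenever $\tau\geq1$ and $\|h-h_\infty\|_{L^2}<r$. At such times, \eqref{grad} yields
\[
\|h_\tau\|_{L^2}\leq-C\frac{d}{d\tau}e^{1-\vartheta}.
\]
As long as the flow stays in this $L^2$ ball after time $\tau_i$, it follows that
\[
\|h(\cdot,\tau)-h_\infty\|_{L^2}\leq\|h(\cdot,\tau_i)-h_\infty\|_{L^2}+Ce(\tau_i)^{1-\vartheta}.
\]
The right-hand side tends to zero as $i\to\infty$. So for large $i$ the flow never leaves the ball, and $h(\cdot,\tau)\to h_\infty$ in $L^2$. By \eqref{Ck} the convergence is smooth.
\end{proof}

\section{Nonexistence}\label{S6}

\subsection{Acute angles}
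Let $p\neq n+1$, and let $h$ solve \eqref{MP} with $\gamma=1$. On $B=\{x\in\bbR^n:|x|\leq R\}$ introduce
\[
u=\frac{(x,1)}{\sqrt{1+|x|^2}},\qquad v(x)=\frac{h(u)}{u_{n+1}},\qquad g(x)=u_{n+1}^{n+1+p}f(u).
\]
Prescribing $f$ is the same as prescribing $g$. We have $v(x)=\max_{y\in\Omega}(x\cdot y+\phi(y))$, so $v$ is convex and positive, with $v(0)=H$. The equation becomes
\[
\det D^2v=gv^{p-1}.
\]
The map $Dv:B\to\Omega$ is a diffeomorphism with inverse $-D\phi$, and $v-x\cdot Dv=\phi\circ Dv$. Put $d\sigma=gv^{p-1}dx$. Substituting $y=Dv(x)$ and using $\phi|_{\partial\Omega}=0$, we find
\begin{equation}\label{ids}
\sigma(B)=|\Omega|,\quad\int_Bx\,d\sigma=0,\quad\int_Bx_iv_j\,d\sigma=V\delta_{ij},\quad\int_Bgv^p\,dx=(n+1)V.
\end{equation}
For $p\neq0$, write $pv_jv^{p-1}=\partial_j(v^p)$ in the third identity and integrate by parts. This gives
\begin{equation}\label{Poh}
\frac1R\int_{\partial B}gv^px_ix_j\,d\mathcal H^{n-1}=(n+1+p)V\delta_{ij}+\int_Bx_ig_jv^p\,dx.
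\end{equation}

Below, $g(x)=G(x_1)$ for a smooth, positive, nondecreasing function $G$. The constants $c,C$ depend only on $n,p,\theta$, and in particular not on $G$.

\begin{lemma}\label{lem-sub}
If $1-n<p<1$, then for all $s,t>0$,
\[
\sigma(\{v\leq t,\ g\leq s\})\leq Cs^{\frac12}t^{\frac{n+p-1}2}.
\]
\end{lemma}

\begin{proof}
The set $W=\{x\in B:v\leq t,\ g\geq s\}$ is convex, and $\det D^2v\geq st^{p-1}$ on it. Suppose $|W|>0$. After a volume-preserving affine change of variables, $W$ contains a ball $B_r$ with $r^n\geq c|W|$. Since $0<v\leq t$ there, $|Dv|\leq2t/r$ on $B_{r/2}$. Comparing volumes under $Dv$ gives $st^{p-1}r^n\leq C(t/r)^n$. Thus
\[
|W|\leq Cs^{-\frac12}t^{\frac{n+1-p}2}.
\]
It follows that $\sigma(\{t/2<v\leq t,\ s/2<g\leq s\})\leq Cs^{1/2}t^{(n+p-1)/2}$. Both exponents are positive, so we may sum over the pairs $(2^{-i}s,2^{-j}t)$, $i,j\geq0$.
\end{proof}

\begin{lemma}\label{lem-non1}
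If $0\leq p<n+1$ and $p>1-n$, then \eqref{MP} has no solution for some smooth $f>0$.
\end{lemma}

\begin{proof}
Let $\ep\in(0,1)$. Take $G=\ep$ on $(-\infty,R/4]$ and $G=1$ on $[R/2,\infty)$, and suppose that a solution exists. From $\int_Bx_1d\sigma=0$ we get $\sigma(\{x_1>R/4\})\leq4\sigma(\{x_1\leq R/4\})$. Together with \eqref{geom}, this gives
\begin{equation}\label{bal}
|\Omega|\leq5\,\sigma(\{g=\ep\}),\qquad V\leq C|\Omega|^{\frac{n+1}n}.
\end{equation}

\emph{Case 1: $p<1$.} Let $t=\ep^{1/(n+1-p)}$. Splitting into $\{v\leq t\}$ and $\{v>t\}$ and using Lemma \ref{lem-sub}, we obtain
\[
|\Omega|\leq C\big(\ep^{\frac12}t^{\frac{n+p-1}2}+\ep t^{p-1}\big)\leq Ct^n,\qquad V\leq Ct^{n+1}.
\]
H\"older's inequality and \eqref{ids} then give
\[
c\leq\int_Bg\,dx\leq\Big(\int_Bgv^p\,dx\Big)^{1-p}\Big(\int_Bgv^{p-1}\,dx\Big)^p\leq Ct^{n+1-p}=C\ep.
\]
This is impossible for small $\ep$.

\emph{Case 2: $p\geq1$.} Let $M=\max v$. There is $y\in\Omega$ with $M=R|y|+\phi(y)$, and $v\geq M/2$ wherever $x\cdot y\geq R|y|/2$. Hence $V\geq c\ep M^p$. On the other hand, \eqref{bal} gives $|\Omega|\leq C\ep M^{p-1}$ and $V\leq C(\ep M^{p-1})^{(n+1)/n}$. Therefore
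\[
M^{n+1-p}\leq C\ep.
\]
Let $B'\subset B\cap\{x_1\geq R/2\}$ be the ball of radius $R/4$ with center $x_0=(3R/4,0,\dots,0)$. For a small constant $c_0>0$, the function $\zeta=c_0|x-x_0|^{2n/(n+1-p)}$ is $C^2$ and satisfies $\det D^2\zeta\leq\frac12\zeta^{p-1}$. As $v(x_0)>0$, the maximum of $v-\zeta$ on $B'$ is positive. If it were attained at an interior point, we would have there
\[
v^{p-1}=\det D^2v\leq\det D^2\zeta\leq\tfrac12\zeta^{p-1}\leq\tfrac12v^{p-1},
\]
which is absurd. So it is attained on $\partial B'$, and $M\geq c$. This is again impossible for small $\ep$.
\end{proof}

For negative $p$ we must also exclude very elongated solutions. We do so by letting $G$ vary slowly on a logarithmic scale.

\begin{lemma}\label{lem-non2}
If $1-n<p<0$, then \eqref{MP} has no solution for some smooth $f>0$.
\end{lemma}

\begin{proof}
Given $\ep,\delta\in(0,1)$, choose a smooth nondecreasing $G$ with
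\[
G=\ep\ \text{ on }(-\infty,0],\qquad G=1\ \text{ on }[R/2,\infty),\qquad0\leq sG'(s)\leq\delta G(s).
\]
This is possible because $\log G$ may rise with slope at most $\delta$ over an arbitrarily long interval of the variable $\log s$. Note that
\begin{equation}\label{slow}
G(\lambda s)\leq\lambda^\delta G(s)\quad\text{for }\lambda\geq1,\ s\in\bbR.
\end{equation}
Suppose that a solution exists. Put $a=a_n$ and $\|x\|=\max_ia_i|x\cdot\omega_i|$. Since $0\in\Omega$, we have $v\leq H+C\|x\|$. On each line the total variation of $\phi$ is at most $2H$, so
\begin{equation}\label{mom}
\int_B|x\cdot\omega_i|\,d\sigma=\int_\Omega|D\phi\cdot\omega_i|\,dy\leq\frac{CH|\Omega|}{a_i}\leq\frac{CV}{a_i}.
\end{equation}
The first three steps show that $H\geq ca$ for a suitable $\delta=\delta(n,p,\theta)$, independently of $\ep$.

\emph{Step 1: there is $\kappa=\kappa(n,p,\theta)\in(0,1)$ such that $H\leq\kappa a$ implies $V\leq Ca^p$.}
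The last matrix in \eqref{Poh} is symmetric, because the other two are, and its columns with $j\neq1$ vanish. Its only possibly nonzero entry is therefore $\int_Bx_1G'v^p\,dx\geq0$. Hence
\[
(n+1+p)V\leq\int_{\partial B}gv^p|x\cdot\omega_n|\,d\mathcal H^{n-1}.
\]
For $x\in\partial B$ put $l(x)=\frac{v(x)}{2(v(x)+H)}\leq\frac12$. If $1-l(x)\leq s\leq1$, then convexity gives $v(sx)\leq l(x)H+v(x)\leq\frac32v(x)$, and \eqref{slow} gives $g(sx)\geq g(x)/2$. The function $t\mapsto t^{p-1}(t+H)$ is decreasing. Integrating over these radial segments, we obtain
\[
\int_B(v+H)|x\cdot\omega_n|\,d\sigma\geq c\int_{\partial B}l\,gv^{p-1}(v+H)|x\cdot\omega_n|\,d\mathcal H^{n-1}\geq cV.
\]
Suppose $H\leq\kappa a$. By \eqref{mom}, the set $\{v\leq\kappa a\}$ contributes at most $C\kappa V$ to the left-hand side. Its complement contributes at most $C(\kappa a)^p$. Fixing $\kappa$ small proves the claim.

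For the next two steps assume $H\leq\kappa a$, since otherwise $H\geq ca$ already holds.

\emph{Step 2: estimates at the scales $H$ and $a$.} For $t>0$ define
\begin{gather*}
E_t=\{x:|x\cdot\omega_i|\leq\min\{R/\sqrt n,\,t/a_i\}\text{ for all }i\}\subset B,\\
\Phi(t)=t^p|E_t|,\qquad\Gamma(t)=G\big(\max_{E_t}x_1\big).
\end{gather*}
The function $\log\Phi$ is concave in $\log t$. For $\lambda\geq1$ we have $E_t\subset E_{\lambda t}\subset\lambda E_t$, so
\begin{equation}\label{Gam}
\Gamma(t)\leq\Gamma(\lambda t)\leq\lambda^\delta\Gamma(t).
\end{equation}
We claim that
\begin{equation}\label{ends}
\Phi(a)\Gamma(a)\geq cV,\qquad\Phi(H)\Gamma(H)\geq cV.
\end{equation}
The box $E_a$ contains a ball of fixed radius about the origin. Thus $|E_a|\geq c$, and $\Gamma(a)\geq c$ by \eqref{slow} and $G(R/2)=1$. The first inequality now follows from Step 1.

For the second, \eqref{mom} gives $\int_B\|x\|\,d\sigma\leq CH|\Omega|$. So for a large constant $\Lambda$, the set $\{x\in B:\|x\|\leq\Lambda H\}$ has $\sigma$-measure at least $|\Omega|/2$. This set lies in $\sqrt n\,E_{\Lambda H}$, and on it $g\leq C\Gamma(H)$ and $v\leq CH$. Lemma \ref{lem-sub} yields
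\[
|\Omega|^2\leq C\,\Gamma(H)H^{n+p-1}.
\]
By \eqref{geom}, $|E_H|\geq cH^n/|\Omega|$. Hence $\Phi(H)\Gamma(H)\geq cH|\Omega|\geq cV$.

\emph{Step 3: the intermediate scales.} Let $H\leq t\leq a$. By concavity, $\Phi(t)\geq\Phi(H)$ or $\Phi(t)\geq\Phi(a)$. In either case \eqref{Gam} and \eqref{ends} give
\[
\Phi(t)\Gamma(t)\geq cV(t/a)^\delta.
\]
If $x^*$ maximizes $x_1$ on $E_t$, then $x_1\geq x_1^*/2$ on the subset $\frac34x^*+\frac14E_t$ of $E_t$. Thus $\int_{E_t}g\,dx\geq c|E_t|\Gamma(t)$. Also $v\leq Ct$ on $E_t$. The layer-cake formula now gives
\begin{align*}
(n+1)V&=|p|\int_0^\infty s^{p-1}\int_{\{v<s\}}g\,dx\,ds\\
&\geq c\int_H^a\Phi(t)\Gamma(t)\frac{dt}t\geq cV\,\frac{1-(H/a)^\delta}\delta.
\end{align*}
So $1-(H/a)^\delta\leq C_0\delta$ with $C_0=C_0(n,p,\theta)\geq1$. We fix $\delta=1/(2C_0)$ and conclude that $H\geq2^{-1/\delta}a$.

\emph{Step 4: the contradiction.} We now have $H\geq ca$. By \eqref{geom}, $V\geq ca^{n+1}$, $|\Omega|\leq Ca^n$ and $v\leq Ca$. Therefore $Ca^n\geq\sigma(B)\geq ca^{p-1}$, that is, $a\geq c$. On the other hand, $\int_Bx_1d\sigma=0$ gives
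\[
R\,\sigma(\{x_1<0\})\geq\frac12\int_\Omega|\partial_1\phi|\,dy\geq\frac V{\operatorname{diam}\Omega}\geq ca^n.
\]
By Lemma \ref{lem-sub}, the left-hand side is at most $C\ep^{1/2}a^{(n+p-1)/2}$. Hence $a^{n+1-p}\leq C\ep$, which is impossible for small $\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Existence follows from cases (A), (B) and (C) of Theorem \ref{T1}. If $p\leq-n-1$ and $f=u_{n+1}^{-n-1-p}$, then $g\equiv1$. The trace of \eqref{Poh} then has a positive left-hand side and a nonpositive right-hand side, so there is no solution. Lemmas \ref{lem-non1} and \ref{lem-non2} cover $1-n<p<n+1$.
\end{proof}

\subsection{Obtuse angles}\label{S6-2}
Let $S_K$ denote the surface area measure of a convex body $K$. Minkowski's inequality \cite[Thm.~7.2.1]{Sch14} states that, if $K$ and $L$ have the same positive volume $V$, then
\begin{equation}\label{Mink}
\int_{\bbS^n}h_L\,dS_K\geq(n+1)V,
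\end{equation}
with equality only for translates.

\begin{proof}[Proof of Theorem \ref{T3}]
Consider the inverted frustum
\[
P=\{(y,s)\in\bbR^n\times[0,1]:|y_i|\leq1+s|\cot\theta|\text{ for all }i\},
\]
and put $W=(n+1)V(P)$. Its facet normals are $\pm E_{n+1}$ and $\pm\sin\theta\,E_i+\cos\theta\,E_{n+1}$, $i\leq n$, where $E_1,\dots,E_{n+1}$ is the standard basis. All of them except $-E_{n+1}$ lie in $\bbS_\theta$. Also $h_P>0$ on $\bbS_\theta$ and $h_P(-E_{n+1})=0$.

Let $m$ be the restriction of $h_P^{1-p}S_P$ to $\bbS_\theta$. Choose even smooth $f_j>0$ with $f_j\,du\to m$ weakly. If $p=1$, then $\int f_ju'=0$, and $\int f_ju_{n+1}$ tends to $2^n$, the area of the base of $P$. We show that \eqref{MP} has no solution with $f=f_j$ for large $j$.

Otherwise, along a subsequence there are solutions $h_j$ with constants $\gamma_j$ and bodies $K_j$. After a dilation, $V(K_j)=V(P)$. The origin lies in the flat side of $K_j$, because $h_j>0$ on $\partial\bbS_\theta$. The measure $S_{K_j}$ consists of $\gamma_jf_jh_j^{p-1}du$ on $\bbS_\theta$ and an atom at $-E_{n+1}$. Hence $W=\gamma_j\int f_jh_j^p$. By \eqref{Mink} and H\"older's inequality,
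\[
W\leq\gamma_j\int f_jh_j^{p-1}h_P\leq W^{1-\frac1p}\Big(\gamma_j\int f_jh_P^p\Big)^{\frac1p}.
\]
It follows that
\begin{equation}\label{cmp}
\int f_jh_j^p\leq\int f_jh_P^p\longrightarrow W.
\end{equation}
Since $\cos\theta<0$, the atoms of $m$ lie in no closed hemisphere. So $\int f_j(X\cdot u)_+^p\geq c|X|^p$ for all $X\in\bbR^{n+1}$ and large $j$. By \eqref{cmp}, the $K_j$ are uniformly bounded, and a subsequence converges to a convex body $K$. It satisfies $V(K)=V(P)$, $0\in K$ and $h_K(-E_{n+1})=0$. Passing to the limit in \eqref{cmp} and using Jensen's inequality, we get
\[
\int_{\bbS_\theta}\Big(\frac{h_K}{h_P}\Big)^ph_P\,dS_P\leq W,\qquad\text{hence}\qquad\int_{\bbS^n}h_K\,dS_P\leq W.
\]
By the equality case of \eqref{Mink}, $K$ is a horizontal translate of $P$.

Now take $u=\frac{\sin\theta}{\sqrt2}(E_1+E_2)+\cos\theta\,E_{n+1}\in\partial\bbS_\theta$. By the capillary condition, $X\cdot u$ attains its maximum over $K_j$ at a point of $\{x_{n+1}=0\}$. This property passes to $K$, and hence to $P$. But the maximum of $X\cdot u$ on the slice of $P$ at height $s$ is
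\[
\sqrt2\sin\theta+(\sqrt2-1)\,s\,|\cos\theta|,
\]
which is strictly increasing in $s$. This contradiction completes the proof.
\end{proof}

\end{document}
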